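\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Polynomial progressions with few differences]{Polynomial progressions in finite fields with few differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

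\begin{document}

\begin{abstract}
Peluse proved that, for linearly independent $P_1,\dots,P_m\in\Z[y]$ vanishing at $0$, the number of progressions $x,x+P_1(y),\dots,x+P_m(y)$ in a subset of $\F_q$ is determined by its density up to a power-saving error. We show that this remains true when $y$ is confined to a fixed multiset of size $q^\ve$. For polynomials of distinct degrees over $\F_p$, we obtain error $\delta$ using $O(\delta^{-C}\log p)$ values of $y$, or using only fractions of height $O(\delta^{-C}\log p)$. In both cases the factor $\log p$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}
Given polynomials $P_1,\dots,P_m$ over $\Z$ or $\F_q$ and a nonempty multiset $Y$ of elements of $\F_q$, put $P_0:=0$ and define
\[
\disc_{P_1,\dots,P_m}(Y):=\sup_{f_0,\dots,f_m}\Big|\E_{x\in\F_q,\,y\in Y}\prod_{i=0}^mf_i(x+P_i(y))-\prod_{i=0}^m\E_{x\in\F_q}f_i(x)\Big|,
\]
where the $f_i:\F_q\to\C$ satisfy $|f_i|\leq1$. Suppose that this quantity is at most $\delta$ and that $A\subset\F_q$ has density $\alpha$. Then the progression
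\begin{equation}\label{prog}
x,\ x+P_1(y),\ \dots,\ x+P_m(y)
\end{equation}
lies in $A$ for a proportion of the pairs $(x,y)\in\F_q\times Y$ that is within $\delta$ of $\alpha^{m+1}$. Taking the $f_i$ to be characters shows that two given terms of~(\ref{prog}) coincide for a proportion at most $\delta+1/q$ of the $y\in Y$. So $A$ contains a progression with distinct terms and $y\in Y$ once $\alpha^{m+1}>(m+1)^2(\delta+1/q)$.

Write $\Z[y]_0$ for the integer polynomials vanishing at $0$. Bergelson and Leibman~\cite{BL} proved that dense sets of integers contain nontrivial progressions~(\ref{prog}) for any $P_1,\dots,P_m\in\Z[y]_0$. In finite fields one can also count them. Bourgain and Chang~\cite{BC} did this for $x,x+y,x+y^2$, and their result was extended to all linearly independent pairs in~\cite{P18} and~\cite{DLS}. Peluse~\cite{P19} then proved that
\begin{equation}\label{peluse}
\disc_{P_1,\dots,P_m}(\F_q)\ll_{P_1,\dots,P_m} q^{-\gamma}
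\end{equation}
for some $\gamma>0$ whenever $P_1,\dots,P_m\in\Z[y]_0$ are linearly independent and the characteristic is large. There are now versions of~(\ref{peluse}) in higher dimensions, due to Kuca~\cite{K} and to He and Shao~\cite{HS}, and in low characteristic, due to Ackelsberg and Bergelson~\cite{AB}. In all of these counting results $y$ runs over the whole field. Hong~\cite{H} allows a bounded weight on $y$, but a bounded weight only detects sets of differences of size at least $q^{1-\gamma}$.

In this paper, we ask how many differences are really needed. Our first result is that $q^\ve$ of them suffice, in the full generality of~(\ref{peluse}).

\begin{theorem}\label{thm1}
For all $d\geq1$ and $\ve>0$ there exists $\gamma>0$ with the following property. Every $\F_q$ of characteristic greater than $d$ contains a multiset $Y$ of size at most $q^\ve$ such that
\[
\disc_{P_1,\dots,P_m}(Y)\ll_{d,\ve}q^{-\gamma}
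\]
for all $P_1,\dots,P_m\in\F_q[y]$ of degree at most $d$ with $1,P_1,\dots,P_m$ linearly independent.
\end{theorem}

Applying this to the polynomials $P_i(y+t)$ and averaging over $t\in\F_q$ recovers~(\ref{peluse}). The multiset $Y$ can also be built from any multiset $V$ with small Fourier coefficients, and for polynomials of distinct degrees it can be far smaller than $q^\ve$. Let $[U]:=\{1,\dots,U\}$, and let $\bias(V)$ be the maximum of $|\E_{v\in V}\psi(v)|$ over nontrivial additive characters $\psi$.

\begin{theorem}\label{thm2}
Let $P_1,\dots,P_m\in\Z[y]_0$ be linearly independent over $\Q$. Let $\F_q$ have characteristic $p$, let $V$ be a nonempty multiset in $\F_q$, and let $U\in[p]$. Set $\rho:=\bias(V)+1/U$, and let $Y$ be the multiset
\[
\{a+bv:a,b\in[U],\ v\in V\}.
\]
\begin{enumerate}[(a)]
\item If $P_1,\dots,P_m$ have distinct degrees, then $\disc_{P_1,\dots,P_m}(Y)\ll\rho^\gamma$, where $\gamma>0$ and the implied constant depend only on $P_1,\dots,P_m$.
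\item For arbitrary degrees the same bound holds whenever $\rho\leq q^{-\ve}$, with $\gamma$ and the implied constant depending also on $\ve>0$.
\end{enumerate}
\end{theorem}

Say that $y\in\F_p$ has \textit{height at most $N$} if $y=a/b$ for some $a,b\in[N]$.

\begin{corollary}\label{cor}
Let $P_1,\dots,P_m\in\Z[y]_0$ be nonzero and have distinct degrees. There exists $\gamma>0$ such that, for every prime $p$ and every $N\in[p]$, the bound
\[
\disc_{P_1,\dots,P_m}(Y)\ll_{P_1,\dots,P_m}\Big(\frac{\log p}{N}\Big)^{\gamma}
\]
holds for some multiset $Y$ in $\F_p$ of size at most $N$. It also holds for an explicit multiset $Y$ whose elements all have height at most $N$.
\end{corollary}

For example, every subset of $\F_p$ of density $\alpha\geq Cp^{-1/C}$ contains a nontrivial progression $x,x+y,\dots,x+y^m$ in which $y$ has height at most $C\alpha^{-C}\log p$, where $C$ depends only on $m$.

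The threshold $\log p$ in Corollary~\ref{cor} is sharp, for both size and height. If there is a nonzero $\xi\in\F_p$ such that $\xi P_1(y)/p$ is within $1/6$ of an integer for all $y\in Y$, then testing on characters gives $\disc_{P_1,\dots,P_m}(Y)\geq1/2$. When $6^{|Y|}<p$, such a $\xi$ exists by the pigeonhole principle. When the elements of $Y$ have height at most $N\leq c\log p$, with $c>0$ small in terms of $P_1$, one can take $\xi=\lcm(1,\dots,N)^{\deg P_1}$.

We expect Corollary~\ref{cor} to hold for all linearly independent polynomials, but we do not prove this. Theorem~\ref{thm1} covers the end of the range where $N$ is a power of $p$. At the other end, a compactness argument gives the right order in $q$, though with no control on the dependence on the error.

\begin{proposition}\label{soft}
Let $P_1,\dots,P_m\in\Z[y]_0$ be linearly independent over $\Q$ and let $\delta>0$. There exists $C$ such that every $\F_q$ of characteristic at least $C$ contains a multiset $Y$ with $|Y|\leq C\log q$ and $\disc_{P_1,\dots,P_m}(Y)\leq\delta$.
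\end{proposition}

As in~\cite{P19}, our exponents $\gamma$ are tiny. The gain is in the set of differences, and we claim none in the size of $A$.

Let us outline the proofs. The argument of~\cite{P19} first bounds the counting operator by a Gowers norm using the PET induction scheme of~\cite{BL}, and then lowers the degree of that norm. When $Y$ is sparse, PET only gives an average of box norms along sparse measures, and these must be combined into a norm on the whole field. Results of this kind are known as concatenation theorems. They were introduced by Tao and Ziegler~\cite{TZ} and made quantitative in~\cite{PP},~\cite{P20},~\cite{K}, and~\cite{KKL}. We prove one for arbitrary difference measures, with polynomial losses and no error term. It rests on a Cauchy--Schwarz argument that removes all but one function from an average with completely arbitrary shifts. The idea there, moving the base point before each use of the box inequality, was suggested by Conlon's work on subgraphs of the hypercube~\cite{C}.

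Boundedly many concatenations cannot fill $\F_q$ when $U=q^{o(1)}$. So for Theorem~\ref{thm2}(a) we fix $v$, transfer the problem to an auxiliary field of size $U^{O(1)}$, and lower the degree there, following the treatment of distinct degrees over $\Z$ in~\cite{PP} and~\cite{P20}. This shows that much of the Fourier mass of $f_1$ lies on a set of major arcs depending on $v$, with bounds independent of $q$. A nonzero frequency is major for few $v\in V$, and the theorem follows.

Section~\ref{prelims} fixes notation and states the two technical theorems behind our results, together with the Gowers norm bound, Proposition~\ref{control}. The two theorems are proved by induction. Section~\ref{base} treats the base cases, and Section~\ref{step} carries out the inductive step and deduces the results above. Proposition~\ref{control} is proved in Section~\ref{last}.

\section{Preliminaries}\label{prelims}
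\subsection{Definitions and notation}
The characteristic of $\F_q$ is always $p$. We write $e(t):=e^{2\pi it}$ and $\chi(x):=e(\Tr_{\F_q/\F_p}(x)/p)$, and $\|t\|$ is the distance from $t$ to $\Z$. Averages $\E_x$ are over $\F_q$, and all random variables take finitely many values. A function is \textit{$1$-bounded} if its absolute value never exceeds $1$.

From now on $\delta$ lies in $(0,1/2]$, and $C$ denotes a positive constant that may change from line to line. It depends only on the parameters on which the constants in the statement being proved may depend. Constant factors can thus be absorbed into $\delta^{C}$.

For $f:\F_q\to\C$, set $\hat f(\xi):=\E_xf(x)\chi(-\xi x)$ and $\Delta_hf(x):=f(x+h)\overline{f(x)}$. For $h\in\F_q^s$, set $\Delta_h:=\Delta_{h_1}\cdots\Delta_{h_s}$. The Gowers norms are given by $\|f\|_{U^s}^{2^s}:=\E_{x}\E_{h\in\F_q^s}\Delta_hf(x)$. They increase with $s$, and for $1$-bounded $f$ and $r\geq0$ they satisfy
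\begin{equation}\label{u2}
\|f\|_{U^{r+2}}^{2^{r+2}}=\E_{h\in\F_q^r}\sum_\xi|\widehat{\Delta_hf}(\xi)|^4\leq\E_{h\in\F_q^r}\max_\xi|\widehat{\Delta_hf}(\xi)|^2.
\end{equation}

Let $\cC$ denote complex conjugation. The following standard inequality results from applying Cauchy--Schwarz once for each variable.

\begin{lemma}[Box inequality]\label{box}
Let $z_1,\dots,z_r$ be independent random variables. Let $G,G_1,\dots,G_r$ be functions of $z=(z_1,\dots,z_r)$, where $G_l$ is $1$-bounded and does not depend on $z_l$. Then
\[
\Big|\E_zG(z)\prod_{l=1}^rG_l(z)\Big|^{2^r}\leq\E_{z^0,z^1}\prod_{\omega\in\{0,1\}^r}\cC^{|\omega|}G(z^\omega),
\]
where $z^0,z^1$ are independent copies of $z$ and $z^\omega:=(z_1^{\omega_1},\dots,z_r^{\omega_r})$.
\end{lemma}

By Jensen's inequality, the lemma remains true if the functions depend on further variables, independent of $z$, that are averaged on both sides and not duplicated.

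\subsection{Counting progressions}
A \textit{sampler of doubling $K$} consists of a finite nonempty subset $B$ of an abelian group with $|B+B|\leq K|B|$, together with a random homomorphism $\pi$ from that group to $\F_q$. It produces the random element $y=\pi(u)$, where $u$ is uniform in $B$ and independent of $\pi$. For $j\geq1$ and $\xi\in\F_q$, define
\[
\beta_j(\xi):=\E_\pi\E_{u_1,u_1',\dots,u_j,u_j'\in B}\,\chi\Big(\xi\prod_{l=1}^j\pi(u_l-u_l')\Big).
\]
Averaging over $u_j,u_j'$ first shows that $0\leq\beta_j(\xi)\leq1$.

As in~\cite{P19}, the induction requires us to allow some of the functions to be replaced by phases. Theorems~\ref{thm1} and~\ref{thm2}(b) come from the case $n=m$ of the following result.

\begin{theorem}\label{global}
Let $1\leq n\leq m$ and $\eta>0$, and let $P_1,\dots,P_m\in\F_q[y]$ have degree at most $d<p$. Let $y$ be produced by a sampler of doubling $K$ such that
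\begin{enumerate}[(i)]
\item $|\E_y\chi(\sum_{i=1}^m\xi_iP_i(y))|\leq q^{-\eta}$ for all nonzero $(\xi_1,\dots,\xi_m)\in\F_q^m$, and
\item $\beta_j(\xi)\leq q^{-\eta}$ for all $j\in[d]$ and $\xi\neq0$.
\end{enumerate}
Let $f_0,\dots,f_n$ be $1$-bounded and let $\xi_{n+1},\dots,\xi_m\in\F_q$. If $\E_xf_1(x)=0$, or if $\xi_i\neq0$ for some $i>n$, then
\begin{equation}\label{gavg}
\E_{x,y}\prod_{i=0}^nf_i(x+P_i(y))\prod_{i=n+1}^m\chi(\xi_iP_i(y))
\end{equation}
is $O(q^{-\gamma})$. Here $\gamma>0$ and the implied constant depend only on $m,d,\eta$, and $K$.
\end{theorem}

For Theorem~\ref{thm2}(a) we need a statement about a single $v$. Fix $U\geq1$ and an indeterminate $T$. Call an additive homomorphism $\theta:\Z[T]\to\R/\Z$ \textit{$(j,H)$-major} if there is a positive integer $r\leq H$ with
\[
\|r\theta(T^l)\|\leq HU^{-j}\qquad\text{for }0\leq l\leq j.
\]
For $\xi,v\in\F_q$, define the homomorphism $\theta_{\xi,v}$ by $e(\theta_{\xi,v}(Z))=\chi(\xi Z(v))$.

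\begin{theorem}\label{local}
Let $P_1,\dots,P_m\in\Z[y]_0$ have degrees $1\leq d_1<\dots<d_m$, and let $1\leq n\leq m$. There is a constant $C$, depending only on the polynomials, such that the following holds for every finite field $\F_q$, every $v\in\F_q$, and every integer $U\geq1$. Let $f_0,\dots,f_n:\F_q\to\C$ be $1$-bounded, let $\theta_{n+1},\dots,\theta_m:\Z[T]\to\R/\Z$ be homomorphisms, and suppose that
\begin{equation}\label{lavg}
\E_x\E_{a,b\in[U]}\prod_{i=0}^nf_i(x+P_i(a+bv))\prod_{i=n+1}^me\big(\theta_i(P_i(a+bT))\big)
\end{equation}
has absolute value at least $\delta$. Then $\theta_i$ is $(d_i,\delta^{-C})$-major for every $i>n$, and
\[
\sum_{\xi:\ \theta_{\xi,v}\text{ is }(d_1,\delta^{-C})\text{-major}}|\widehat{f_1}(\xi)|^2\geq\delta^C.
\]
\end{theorem}

Both proofs start from the following bound.

\begin{proposition}\label{control}
Let $n,k\geq1$, let $P_0,\dots,P_n\in\F_q[y]$ have degree at most $d<p$, and let $y$ be produced by a sampler of doubling $K$. Suppose that, for each $i<n$, the polynomial $P_n-P_i$ is nonconstant and its degree $j$ satisfies $\sum_\xi\beta_j(\xi)^k\leq K$. There are $s\geq2$ and $C$, depending only on $n,k,d$, and $K$, such that for $1$-bounded $f_0,\dots,f_n$,
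\[
\E_y\Big|\E_x\prod_{i=0}^nf_i(x+P_i(y))\Big|\geq\delta\qquad\text{implies}\qquad\|f_n\|_{U^s}\geq\delta^C.
\]
\end{proposition}

\subsection{Exponential sums}
We use Weyl's inequality in the following form. It is the case of~\cite[Theorem 8.6]{GT} in which the nilmanifold is the circle and all side lengths are equal, written in the monomial basis.

\begin{lemma}\label{weyl}
Let $g$ be a real polynomial of degree at most $d$ in $k$ variables, and suppose that $|\E_{u\in[U]^k}e(g(u))|\geq\delta$. Then there is a positive integer $r\leq\delta^{-C}$ such that $\|r\alpha\|\leq\delta^{-C}U^{-j}$ whenever $\alpha$ is the coefficient in $g$ of a monomial of degree $j\geq1$. Here $C$ depends only on $d$ and $k$.
\end{lemma}

\begin{lemma}\label{major}
Let $y,y_1,y_1',y_2,y_2',\dots$ be independent and uniform in $\{a+bT:a,b\in[U]\}$.
\begin{enumerate}[(a)]
\item If $|\E\,e(\theta((y_1-y_1')\cdots(y_j-y_j')))|\geq\delta$, then $\theta$ is $(j,\delta^{-C})$-major, with $C$ depending only on $j$.
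\item If $P_1,\dots,P_m$ are as in Theorem~\ref{local} and $|\E\,e(\sum_{i=1}^m\theta_i(P_i(y)))|\geq\delta$, then each $\theta_i$ is $(d_i,\delta^{-C})$-major, with $C$ depending only on the polynomials.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), write $y_i=a_i+b_iT$. The coefficient of $b_1\cdots b_la_{l+1}\cdots a_j$ in the phase is $\theta(T^l)$, so Lemma~\ref{weyl} applies directly.

In (b), write $P_i=\sum_jc_{i,j}y^j$. Suppose that the claim is known for all $i>k$, with corresponding integers $r_i$, and set $j:=d_k$. The coefficient of $a^{j-l}b^l$ in the phase is $\binom jl\sum_{i\geq k}c_{i,j}\theta_i(T^l)$. Multiply it by $l!\,(j-l)!\,r\prod_{i>k}r_i$, where $r$ comes from Lemma~\ref{weyl}. The result is within $\delta^{-C}U^{-j}$ of an integer, and so is each of its terms with $i>k$, since $d_i>j$. The same therefore holds for the term with $i=k$. This proves the claim for $k$ with $r_k:=j!\,|c_{k,j}|\,r\prod_{i>k}r_i$.
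\end{proof}

\begin{lemma}\label{rare}
Let $V$, $U$, and $\rho$ be as in Theorem~\ref{thm2}, and let $\xi\neq0$ and $H\geq1$. The proportion of $v\in V$ such that $\|r\theta_{\xi,v}(T)\|\leq H/U$ for some positive integer $r\leq H$ is $O(H^2\rho)$. In particular, for any $j\geq1$, this bounds the proportion of $v\in V$ for which $\theta_{\xi,v}$ is $(j,H)$-major.
\end{lemma}
\begin{proof}
The claim is trivial if $H>U/8$, so assume that $L:=\lfloor U/(8H)\rfloor\geq1$, and fix $r\leq H$. If $\|r\theta_{\xi,v}(T)\|\leq H/U$, then $|\E_{t\in[L]}\chi(tr\xi v)|\geq1/2$. On the other hand, $Lr<p$, so expanding the square gives
\[
\E_{v\in V}|\E_{t\in[L]}\chi(tr\xi v)|^2\leq\frac1L+\bias(V)\ll H\rho.
\]
Now apply Markov's inequality and sum over $r$.
\end{proof}

\section{Proof of Theorems~\ref{global} and~\ref{local} when $n=1$}\label{base}
When $n=1$, Fourier inversion turns~(\ref{gavg}) into
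\[
\sum_\xi\widehat{f_0}(-\xi)\widehat{f_1}(\xi)\,\E_y\chi\Big(\xi P_1(y)+\sum_{i>1}\xi_iP_i(y)\Big).
\]
By (i), the average over $y$ has size at most $q^{-\eta}$ unless $\xi$ and all the $\xi_i$ vanish, and in that case $\widehat{f_1}(\xi)=0$ by assumption. Cauchy--Schwarz and Parseval's identity then bound the sum by $q^{-\eta}$, which proves Theorem~\ref{global} in this case.

In the same way,~(\ref{lavg}) equals
\[
\sum_\xi\widehat{f_0}(-\xi)\widehat{f_1}(\xi)\,\E_{a,b\in[U]}e\Big(\theta_{\xi,v}(P_1(a+bT))+\sum_{i>1}\theta_i(P_i(a+bT))\Big).
\]
Let $\Xi$ be the set of $\xi$ for which the inner average has size at least $\delta/2$. The other frequencies contribute at most $\delta/2$, so $\sum_{\xi\in\Xi}|\widehat{f_1}(\xi)|^2\geq\delta^2/4$. In particular, $\Xi$ is nonempty. Applying Lemma~\ref{major}(b) to each $\xi\in\Xi$ gives both conclusions of Theorem~\ref{local}.

\section{The inductive step and the proofs of the main results}\label{step}

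\subsection{Degree lowering}
The next lemma replaces the last function in an average by a character. It is the degree-lowering argument of~\cite{P19}, in the form given to it by Peluse and Prendiville~\cite{PP}. We include the proof because we need it for an arbitrary distribution of $y$.

\begin{lemma}\label{lower}
Let $y$ be a random variable, let $\sigma_0,\dots,\sigma_n$ be functions of $y$ with values in $\F_q$, and let $s\geq2$ and $A\geq1$. Assume the following for every $\delta\in(0,1/2]$.
\begin{enumerate}[(a)]
\item If $g_0,\dots,g_n$ are $1$-bounded and $\E_y|\E_x\prod_{i=0}^ng_i(x+\sigma_i(y))|\geq\delta$, then $\|g_n\|_{U^s}\geq\delta^A$.
\item There are at most $\delta^{-A}$ elements $\xi\in\F_q$ such that
\[
\Big|\E_{x,y}\chi(\xi(x+\sigma_n(y)))\prod_{i<n}g_i(x+\sigma_i(y))\Big|\geq\delta
\]
for some $1$-bounded $g_0,\dots,g_{n-1}$.
\end{enumerate}
Let $f_0,\dots,f_n$ be $1$-bounded, let $|w(y)|=1$ for all $y$, and suppose that
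\[
\Big|\E_{x,y}w(y)\prod_{i=0}^nf_i(x+\sigma_i(y))\Big|\geq\delta.
\]
Then there exists $\xi\in\F_q$ such that
\[
\Big|\E_{x,y}w(y)\chi(\xi(x+\sigma_n(y)))\prod_{i<n}f_i(x+\sigma_i(y))\Big|\geq\delta^C,
\]
where $C$ depends only on $A$ and $s$.
\end{lemma}
\begin{proof}
Set
\[
F(x,y):=w(y)\prod_{i<n}f_i(x+\sigma_i(y)-\sigma_n(y))\qquad\text{and}\qquad D(x):=\E_yF(x,y).
\]
We are given that $|\E_xf_n(x)D(x)|\geq\delta$, so $\E_x|D(x)|^2\geq\delta^2$. This last average is the original one with $\overline D$ in place of $f_n$, so $\|D\|_{U^s}\geq\delta^{2A}$ by (a). We will show that, for $1\leq r\leq s-2$, a bound $\|D\|_{U^{r+2}}\geq\delta^C$ implies a bound $\|D\|_{U^{r+1}}\geq\delta^C$. It then follows from~(\ref{u2}) that $\max_\xi|\hat D(\xi)|\geq\delta^C$, which is the desired conclusion.

By~(\ref{u2}), there are a set $\cH\subset\F_q^r$ of density at least $\delta^C$ and a map $\phi:\F_q^r\to\F_q$ such that
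\begin{equation}\label{H}
|\E_x\Delta_hD(x)\chi(\phi(h)x)|\geq\delta^C\qquad\text{for all }h\in\cH.
\end{equation}
Hence $\E_{x,h}c(h)\Delta_hD(x)\chi(\phi(h)x)\geq\delta^C$ for some $1$-bounded $c$ supported on $\cH$. Every factor of $\Delta_hD(x)$ other than $D(x+h_1+\dots+h_r)$ is independent of some $h_l$. We expand this one factor as an average over $y$ and apply Lemma~\ref{box} in $h_1,\dots,h_r$, obtaining
\[
\E_{h^0,h^1}\E_{x,y}\prod_{\omega\in\{0,1\}^r}\cC^{|\omega|}\Big(c(h^\omega)\chi(\phi(h^\omega)x)F(x+h_1^{\omega_1}+\dots+h_r^{\omega_r},y)\Big)\geq\delta^C.
\]
The weight $w$ cancels, because $r\geq1$. For fixed $h^0$ and $h^1$, the inner average is, apart from the factors $c(h^\omega)$ and a shift of $x$, of the form in (b) with $\xi=\sum_\omega(-1)^{|\omega|}\phi(h^\omega)$. So for a proportion at least $\delta^C$ of the pairs $(h^0,h^1)$, we have $h^0\in\cH$ and this alternating sum lies in a fixed set of size at most $\delta^{-C}$.

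By the pigeonhole principle we may fix $h^1$ and the value of the sum. This gives functions $\phi_1,\dots,\phi_r$, with $\phi_l$ independent of $h_l$, such that $\phi=\phi_1+\dots+\phi_r$ on a subset of $\cH$ of density at least $\delta^C$ in $\F_q^r$. By~(\ref{H}) and positivity,
\[
\delta^C\leq\E_h\Big|\E_x\Delta_hD(x)\prod_{l=1}^r\chi(\phi_l(h)x)\Big|^2=\E_{x,t\in\F_q}\E_h\Delta_h\Delta_tD(x)\prod_{l=1}^r\chi(\phi_l(h)t).
\]
A second application of Lemma~\ref{box} in $h_1,\dots,h_r$ bounds the right-hand side by $\|D\|_{U^{r+1}}^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{global}}
Let $n\geq2$, and assume the theorem for $n-1$ with exponent $\gamma'$. We check the hypotheses of Lemma~\ref{lower} with $\sigma_i=P_i$. By (i), the polynomials $P_n-P_i$ with $i<n$ are nonconstant. By (ii), we have $\sum_\xi\beta_j(\xi)^k\leq2$ for $k=\lceil1/\eta\rceil$. So (a) follows from Proposition~\ref{control}.

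After absorbing $\chi(\xi x)$ into $g_0$, the average in (b) has the form~(\ref{gavg}) for $n-1$, with $\xi_n=\xi$. Thus either only $\xi=0$ can occur in (b), or $\delta\ll q^{-\gamma'}$. In the latter case $q\leq\delta^{-C}$, so (b) holds either way.

Now suppose that~(\ref{gavg}) has size at least $\delta$. Lemma~\ref{lower}, with $w(y)=\prod_{i>n}\chi(\xi_iP_i(y))$, produces an average of the form~(\ref{gavg}) for $n-1$ that has size at least $\delta^C$ and involves the same $f_1$ and $\xi_{n+1},\dots,\xi_m$. Hence $\delta^C\ll q^{-\gamma'}$, which completes the induction.\qed

\subsection{Proof of Theorem~\ref{local}}
Let $n\geq2$, assume the theorem for $n-1$, and set $j:=d_n$. We first construct the auxiliary field. Let $C_0$ be an integer that is large in terms of the polynomials, and set
\[
X:=C_0U^j\qquad\text{and}\qquad W:=3X.
\]
For $i\leq n$ and $a,b\in[U]$, the coefficients of $P_i(a+bT)$ then have size at most $X$. Let $\Gamma$ and $\Gamma'$ be the sets of $Z\in\Z[T]$ of degree at most $j$ whose $j+1$ coefficients lie in $[X]$ and in $(-X,2X]$, respectively. Pick a prime $M$ with $W^{j+1}<M\leq2W^{j+1}$. The map $Z\mapsto Z(W)$ sends $\Gamma'$ bijectively to an interval of $W^{j+1}$ integers, so it is injective on $\Gamma'$ modulo $M$.

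We claim that
\begin{equation}\label{count}
\#\{\xi\in\F_M:\theta_{\xi,W}\text{ is }(j,H)\text{-major}\}\leq H^C\qquad\text{for all }H\geq2.
\end{equation}
Indeed, for such a $\xi$ and each $0\leq l\leq j$, the point $\xi W^l/M\in\R/\Z$ lies in a fixed union of at most $H^2$ arcs of length at most $2HU^{-j}=6C_0H/W$. So there are $O(H^3)$ possibilities for its first digit in base $W$. These are the first $j+1$ digits of $\xi/M$, and they leave at most two choices for $\xi$.

Next, we check the hypotheses of Lemma~\ref{lower} in $\F_M$, with $y=(a,b)$ uniform in $[U]^2$ and $\sigma_i(y)=P_i(a+bW)$. The set $[U]^2$ and the map $(a,b)\mapsto a+bW$ form a sampler of doubling $4$. By Lemma~\ref{major}(a) and~(\ref{count}), for each $t\geq1$ at most $2^{Ct}$ frequencies satisfy $\beta_j(\xi)\geq2^{-t}$. Summing dyadically gives $\sum_\xi\beta_j(\xi)^k\ll1$ for a large enough constant $k$. As $C_0$ is large, we have $M>j$, and $P_n-P_i$ has degree $j$ modulo $M$ for all $i<n$. So (a) follows from Proposition~\ref{control}. Also,
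\[
e\big(\xi P_n(a+bW)/M\big)=e\big(\theta_{\xi,W}(P_n(a+bT))\big).
\]
The inductive hypothesis, applied in $\F_M$, therefore shows that $\theta_{\xi,W}$ is $(j,\delta^{-C})$-major for every $\xi$ as in (b). So (b) follows from~(\ref{count}).

Now suppose that~(\ref{lavg}) has size at least $\delta$, and write $w(a,b)$ for the product over $i>n$ appearing there. For each $x\in\F_q$, define $f_{i,x}:\F_M\to\C$ by
\[
f_{i,x}(Z(W)):=f_i(x+Z(v)),
\]
where $Z$ runs over $\Gamma$ if $i=0$ and over $\Gamma'$ if $i\geq1$, and set $f_{i,x}:=0$ elsewhere. Since $\Gamma+P_i(a+bT)\subset\Gamma'$, shifting $x$ by $Z(v)$ and averaging over $Z\in\Gamma$ shows that~(\ref{lavg}) equals
\[
\frac{M}{|\Gamma|}\,\E_{x\in\F_q}\E_{z\in\F_M}\E_{a,b\in[U]}w(a,b)\prod_{i=0}^nf_{i,x}(z+P_i(a+bW)).
\]
Here $1\leq M/|\Gamma|\leq2\cdot3^{j+1}$. So by Lemma~\ref{lower}, for a proportion at least $\delta^C$ of the $x\in\F_q$ there exists $\xi\in\F_M$ with
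\begin{equation}\label{block}
\Big|\E_{z\in\F_M}\E_{a,b\in[U]}w(a,b)\,e\Big(\frac{\xi(z+P_n(a+bW))}M\Big)\prod_{i<n}f_{i,x}(z+P_i(a+bW))\Big|\geq\delta^C.
\end{equation}
By the inductive hypothesis in $\F_M$ and~(\ref{count}), at most $\delta^{-C}$ values of $\xi$ occur. We may thus assume that $\xi$ does not depend on $x$. Set $\theta_n:=\theta_{\xi,W}$ and
\[
\Phi(x):=\E_{a,b\in[U]}w(a,b)\,e\big(\theta_n(P_n(a+bT))\big)\prod_{i<n}f_i(x+P_i(a+bv)).
\]
The left-hand side of~(\ref{block}) is at most $\E_{Z\in\Gamma}|\Phi(x+Z(v))|$, so $\E_x|\Phi(x)|\geq\delta^C$. After multiplying $f_0$ by a suitable function of modulus $1$, this says that an average of the form~(\ref{lavg}) for $n-1$ has size at least $\delta^C$. It involves the same $f_1$ and $\theta_{n+1},\dots,\theta_m$, so the inductive hypothesis, now applied in $\F_q$, gives both conclusions.\qed

\subsection{Proofs of Theorems~\ref{thm1} and~\ref{thm2} and Corollary~\ref{cor}}
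In both theorems, it suffices to bound the average when $\E_xf_1(x)=0$. Indeed, a $1$-bounded $f_1$ is its mean plus twice a $1$-bounded function of mean zero, and the contribution of the mean is handled by induction on $m$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume that $\ve<1$ and that $q$ is large. Note that $m\leq d$. Set $L:=q^{\ve/2}$, choose an additive subgroup $G$ of $\F_q$ with $|G|\leq L<p|G|$, and choose $g\notin G$. The set
\[
B:=G+\{tg:1\leq t\leq L/|G|\}
\]
satisfies $L/2\leq|B|\leq L$ and $|B+B|\leq2|B|$.

The Weil bound states that $|\E_x\chi(P(x))|\leq dq^{-1/2}$ for all nonconstant $P\in\F_q[y]$ of degree at most $d<p$. Let $V$ consist of $\lfloor L\rfloor$ independent uniform elements of $\F_q$. By Hoeffding's inequality and a union bound over the at most $q^{d+1}$ such $P$, we can fix $V$ so that $\E_{v\in V}\chi(P(v))\ll_d L^{-1/3}$ for all of them.

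Consider the sampler given by $B$ and $\pi(u)=uv$, with $v$ uniform in $V$. In the sums in (i) and (ii) of Theorem~\ref{global}, the phase is a nonconstant polynomial in $v$ unless $u=0$ or some $u_l=u_l'$. Both sums are therefore $O_d(L^{-1/3})$, and the theorem applies with $\eta=\ve/7$. We take $Y:=\{uv:u\in B,v\in V\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For (a), order the polynomials by degree, and suppose that $f_1$ has mean zero and that the average over $\F_q\times Y$ has size at least $\delta$. Then Theorem~\ref{local}, with $n=m$ and $\delta/2$ in place of $\delta$, applies to a proportion at least $\delta/2$ of the $v\in V$. Averaging its conclusion over $v$ and using Lemma~\ref{rare}, we get
\[
\delta^C\ll\sum_{\xi\neq0}|\widehat{f_1}(\xi)|^2\,\delta^{-C}\rho\leq\delta^{-C}\rho.
\]
Thus $\delta\ll\rho^\gamma$.

For (b), we may assume that $p$ is large, since $\rho\geq1/p$. Every nontrivial $\F_q$-linear combination $P$ of $P_1,\dots,P_m$ then has some degree $j$ with $1\leq j<p$. Use the sampler given by $[U]^2$ and $\pi(a,b)=a+bv$, with $v$ uniform in $V$. If $\xi$ is the leading coefficient of $P$, then the coefficient of $a^{j-1}b$ in $P(a+bv)$ is $j\xi v$. So Lemmas~\ref{weyl} and~\ref{rare} give
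\[
|\E_y\chi(P(y))|\ll\delta+\delta^{-C}\rho
\]
for every $\delta$. By Lemmas~\ref{major}(a) and~\ref{rare}, the same bound holds for the quantities $\beta_j(\xi)$ in Theorem~\ref{global}(ii). Taking $\delta$ to be a small negative power of $q$, we see that Theorem~\ref{global} applies with $\eta$ depending only on $\ve$ and the polynomials. It gives the bound $O(q^{-\gamma})$, and $q^{-1}\leq\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $R:=N/\log p$ is large, since otherwise $Y=\{1\}$ will do. We apply Theorem~\ref{thm2}(a) with $U:=\lfloor R^{1/4}\rfloor$. By Hoeffding's inequality, some multiset $V$ of size $\lfloor R^{1/2}\log p\rfloor$ has $\bias(V)\ll R^{-1/4}$. This proves the first assertion.

For the second, we use a construction of Ajtai, Iwaniec, Koml\'os, Pintz, and Szemer\'edi~\cite{AIKPS}. Set $L:=\lfloor N/(2U)\rfloor$, and let $V$ be the multiset of $u/\ell$ with $u\in[L]$ and $\ell\in(L/2,L]$ prime. Each element $(a\ell+bu)/\ell$ of $Y$ has height at most $N$. Let $\xi\neq0$ and $H:=(L/\log p)^{1/2}$. If $|\E_{u\in[L]}\chi(\xi u/\ell)|\geq1/H$, then $\xi/\ell$ is congruent modulo $p$ to an integer of size at most $pH/L$. So $\ell$ divides one of the $O(H)$ nonzero integers of size at most $pH$ that are congruent to $\xi$. Each of these has $O(\log p/\log L)$ prime factors exceeding $L/2$, while there are $\gg L/\log L$ primes in $(L/2,L]$. Hence
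\[
\bias(V)\ll\frac1H+\frac{H\log p}L\ll R^{-3/8}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{soft}}
We use the following theorem of Best and Ferr\'e Moragues~\cite{BM}. Let $(\tau_a)$ be an ergodic measure-preserving action of the additive group of a countable field of characteristic zero, and let $(\Phi_N)$ be a F\o lner sequence in that group. If no nontrivial linear combination of $P_1,\dots,P_m$ is constant, then $\E_{y\in\Phi_N}\prod_{i=1}^m\tau_{P_i(y)}g_i$ converges in $L^2$ to $\prod_{i=1}^m\int g_i$ for all bounded $g_1,\dots,g_m$.

Take the field $\Q(T)$. It acts by translation on the compact space $\Omega$ of tuples $F=(F_0,\dots,F_m)$ of $1$-bounded functions on $\Q(T)$. Fix an integer $U\geq8(m+1)^2\delta^{-2}$, and define continuous functions on $\Omega$ by
\[
\Psi_N(F):=\E_{y\in\Phi_N}\prod_{i=0}^mF_i(P_i(y))-\prod_{i=0}^m\E_{a\in\Phi_N,\,u\in[U]}F_i(a+uT).
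\]
The theorem just quoted and the mean ergodic theorem show that $\int\Psi_N\,d\nu\to0$ for every ergodic invariant probability measure $\nu$. By ergodic decomposition, the same holds for every invariant one. On the compact space of invariant probability measures, the uniformly bounded continuous functions $\nu\mapsto\int\Psi_N\,d\nu$ thus tend to $0$ pointwise, and hence weakly. By Mazur's lemma, some finite convex combination $\Psi=\sum_Nc_N\Psi_N$ with rational coefficients satisfies $|\int\Psi\,d\nu|<\delta/2$ for all invariant $\nu$.

Write each $a\in\Q(T)$ as a quotient of integer polynomials, and use this to define $a(v)$ for $v\in\F_q$, with $a(v):=0$ if the denominator vanishes. Given $1$-bounded $f_0,\dots,f_m$ on $\F_q$, let $\nu_{f,v}$ be the law of the tuple $F_i(a)=f_i(x+a(v))$ with $x$ uniform. We claim that there is a nonzero $Z\in\Z[T]$ such that $|\int\Psi\,d\nu_{f,v}|<\delta/2$ for all $q$, $f$, and $v$ with $Z(v)\neq0$. If not, list the nonzero integer polynomials as $Z_1,Z_2,\dots$, and take a counterexample for each product $Z_1\cdots Z_k$. Along this sequence every identity $(a+a')(v)=a(v)+a'(v)$ eventually holds. So any weak limit point of the measures is invariant, a contradiction. Multiplying $Z$ by finitely many denominators, we may also assume that $Z(v)\neq0$ implies $(P_i(y))(v)=P_i(y(v))$ and $(a+uT)(v)=a(v)+uv$ for all terms appearing in $\Psi$.

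Now let $p>U$ be so large that $Z$ is nonzero modulo $p$. If $p$ is large enough, random sampling gives a multiset $V$ of $O(\log q)$ non-roots of $Z$ with $\bias(V)\leq1/U$. By Parseval's identity,
\[
\E_{v\in V}\E_x\big|\E_{u\in[U]}f_i(x+uv)-\E_zf_i(z)\big|^2\leq2/U.
\]
So, on average over $x$ and $v$, the second product in each $\Psi_N$ is within $(m+1)\sqrt{2/U}\leq\delta/2$ of $\prod_i\E_xf_i(x)$. We may therefore take $Y$ to consist of the elements $y(v)$ with $v\in V$ and $y\in\Phi_N$, with multiplicities proportional to $c_N/|\Phi_N|$.\qed

\section{Proof of Proposition~\ref{control}}\label{last}

\subsection{Box norms along measures}
A \textit{difference measure} is the law $\mu$ of $u-u'$, where $u,u'\in\F_q$ are independent and identically distributed. It is symmetric, and $\hat\mu(\xi):=\E_{h\sim\mu}\chi(\xi h)$ lies in $[0,1]$. We write $c\cdot\mu$ for the law of $c(u-u')$. Convolutions of difference measures are difference measures, and so is the uniform measure. For $1$-bounded $f$ and difference measures $\mu_1,\dots,\mu_s$, set
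\[
[f]_{\mu_1,\dots,\mu_s}:=\E_x\E_{h_1\sim\mu_1,\dots,h_s\sim\mu_s}\Delta_hf(x)
=\E_{h_2\sim\mu_2,\dots,h_s\sim\mu_s}\sum_\xi\hat\mu_1(\xi)\big|\widehat{\Delta_{h_2,\dots,h_s}f}(\xi)\big|^2.
\]
This lies in $[0,1]$, is symmetric in the $\mu_l$, and is unchanged by conjugating $f$. The second expression, together with Parseval's identity and H\"older's inequality, shows that
\begin{equation}\label{mono}
[f]_{\mu_1*\nu,\mu_2,\dots,\mu_s}\leq[f]_{\mu_1,\dots,\mu_s}\qquad\text{and}\qquad[f]_{\mu_1^{*S},\mu_2,\dots,\mu_s}\geq[f]_{\mu_1,\dots,\mu_s}^S
\end{equation}
for every difference measure $\nu$ and integer $S\geq1$.

\begin{lemma}\label{linear}
Let $z_1,\dots,z_s$ be independent random variables, let $a_{i,l}$ be functions with values in $\F_q$, and let $g_0,\dots,g_s$ be $1$-bounded. Then
\[
\Big|\E_{x,z}\prod_{i=0}^sg_i\Big(x+\sum_{l=1}^sa_{i,l}(z_l)\Big)\Big|^{2^s}\leq[g_0]_{\mu_1,\dots,\mu_s},
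\]
where $\mu_l$ is the law of the difference of two independent copies of $a_{0,l}(z_l)-a_{l,l}(z_l)$.
\end{lemma}
\begin{proof}
Replace $x$ by $x-\sum_la_{l,l}(z_l)$. For $l\geq1$, the factor involving $g_l$ then does not depend on $z_l$, and Lemma~\ref{box} gives the result.
\end{proof}

\subsection{PET induction}
We run the PET scheme with $y$ a sum of independent variables, using up one variable in each step. This avoids all error terms. A polynomial is \textit{multiaffine} if it has degree at most $1$ in each variable.

\begin{lemma}\label{pet}
Let $n\geq1$, let $P_0,\dots,P_n\in\F_q[y]$ have degree at most $d<p$, and suppose that $\cD:=\{\deg(P_n-P_i):i<n\}$ is contained in $[d]$. There exist $r\geq0$ and $s\geq1$, bounded in terms of $n$ and $d$, and nonzero multiaffine $c_1,\dots,c_s\in\F_q[h_1,\dots,h_r]$ with $1+\deg c_l\in\cD$, such that the following holds. Let $y_0,u_1,\dots,u_{r+s}$ be independent random elements of $\F_q$, with the $u_l$ identically distributed. Let $\mu$ be the difference measure of $u_1$, and set $y:=y_0+u_1+\dots+u_{r+s}$. Then, for all $1$-bounded $g_0,\dots,g_n$,
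\[
\Big|\E_{x,y}\prod_{i=0}^ng_i(x+P_i(y))\Big|^{2^{r+s}}\leq\E_{h_1,\dots,h_r\sim\mu}[g_n]_{c_1(h)\cdot\mu,\dots,c_s(h)\cdot\mu}.
\]
\end{lemma}
\begin{proof}
After $r$ steps we will have a list of polynomials $Q(t)$ with coefficients in $\F_q[u_1,u_1',\dots,u_r,u_r']$, one of which, $Q_*$, is distinguished. The $2^r$-th power of the absolute value of the original average will be at most
\[
\E_{u_1,u_1',\dots,u_r,u_r'}\Big|\E_{x,t}\prod_Qg_Q(x+Q(t))\Big|.
\]
Here $u_l'$ is an independent copy of $u_l$, the variable $t$ is $y_0$ plus the $u_l$ with $l>r$, the $g_Q$ are $1$-bounded, and $g_{Q_*}=g_n$. Degrees and leading terms of members of the list are taken with respect to $t$. With $h_l:=u_l-u_l'$, we maintain the following property.
\begin{itemize}
\item[($*$)] For every other member $Q$, the leading term of $Q_*-Q$ is $c_Q(h)t^j$, where $j\geq1$, the polynomial $c_Q$ is nonzero and multiaffine in $h_1,\dots,h_r$, and $j+\deg c_Q\in\cD$.
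\end{itemize}
Initially the list is $P_0,\dots,P_n$ and $Q_*=P_n$.

Let $D$ be the largest degree of any $Q_*-Q$. By shifting $x$ we may subtract a common polynomial from all members. We call the list \textit{normalized} if $Q_*$ has degree $D$, so that every member has degree at most $D$. This can be arranged by subtracting a member $Q$ with $\deg(Q_*-Q)=D$.

Suppose that the list is normalized and $D\geq2$. Among the members $R$ with $\deg(Q_*-R)=D$, choose one of least degree. The remaining members have degree $D$, so $R$ has least degree in the whole list. Replace $x$ by $x-R(t)$, split off the variable $u:=u_{r+1}$ from $t$, and apply Lemma~\ref{box} in $u$. The members $Q$ with $Q-R$ constant in $t$ disappear. Every other member is replaced by the two polynomials
\[
(Q-R)(t+u)\qquad\text{and}\qquad(Q-R)(t+u').
\]
The new distinguished member is $(Q_*-R)(t+u)$.

Let us verify ($*$). The new differences are $(Q_*-Q)(t+u)$ with $Q\neq Q_*$, whose leading terms are unchanged, and
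\[
\big((Q_*-R)(t+u)-(Q_*-R)(t+u')\big)+(Q_*-Q)(t+u').
\]
Since $2\leq D<p$, the first summand has leading term $Dc_R(h)h_{r+1}t^{D-1}$, which has the form required in ($*$). The second summand is zero or has the same leading term as $Q_*-Q$. If the two summands have different degrees, we are done. Otherwise the leading coefficient is $Dc_Rh_{r+1}+c_Q$. As $c_Q$ does not involve $h_{r+1}$, this is nonzero and multiaffine, and its degree is the larger of the degrees of its two terms. So ($*$) persists.

To see that the process stops, give the list the weight $(n_d,\dots,n_1,n_0)$. Here $n_j$, for $j\geq1$, is the number of distinct leading coefficients of members of degree $j$, and $n_0$ is $1$ or $0$ according as there is a constant member or not. If $R$ has degree $j$, with $j=0$ for constants, then the step lowers $n_j$ by one and leaves $n_{j+1},\dots,n_d$ unchanged. The new distinguished member has degree $D$, so the new list is normalized unless $D$ has dropped. In that case we normalize again, which makes $n_D$ zero. The weight thus decreases lexicographically at each step, and its entries after $r$ steps are at most $2^r(n+1)$. There is no infinite sequence of this kind, so by K\"onig's lemma the number of steps is bounded in terms of $n$ and $d$. Note that the sequence of lists depends only on $P_0,\dots,P_n$.

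The process ends with $D=1$. Let $s$ be the number of members other than $Q_*$. After subtracting $Q_*$, they have the form $-c_l(h)t$ plus a constant, with $c_l$ as in the statement. Condition on $y_0$ and apply Lemma~\ref{linear} with $z_l=u_{r+l}$, followed by Jensen's inequality.
\end{proof}

\subsection{Concatenation}
The next lemma assumes nothing about the shifts $b_i$. For $J=1$ it is one application of Cauchy--Schwarz, and the two words are $01$ and $10$.

\begin{lemma}\label{elim}
Let $J\geq1$ and $N:=2^J$. There is a set $\cW\subset\{0,\dots,J\}^N$ of at least two words, all rearrangements of one another, with the following property. Let $t$ be a random variable, let $b_0,\dots,b_J$ be functions of $t$ with values in $\F_q$, and let $g_0,\dots,g_J$ be $1$-bounded. Then
\[
\Big|\E_{x,t}\prod_{i=0}^Jg_i(x+b_i(t))\Big|^{2^{N-1}}\leq\E_{x,t_1,\dots,t_N}\prod_{w\in\cW}g_w\Big(x+\sum_{a=1}^Nb_{w_a}(t_a)\Big),
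\]
where the $t_a$ are independent copies of $t$ and each $g_w$ is $g_0$ or $\overline{g_0}$.
\end{lemma}
\begin{proof}
We remove $g_1,\dots,g_J$ in turn. After $r$ steps we will have an average of the shape on the right, taken over $2^r$ copies of $t$ and indexed by a set $\cW_r$ of distinct words of length $2^r$. Each word will contain the letter $i$ exactly $2^{i-1}$ times for $1\leq i\leq r$, together with one further letter $i\notin[r]$, and its function will be $g_i$ or $\overline{g_i}$ for this further letter. We start with the $J+1$ words of length one.

For the next step, replace $x$ by $x-\sum_ab_{r+1}(t_a)$. If a word has the letter $r+1$ in position $a$, then its factor no longer depends on $t_a$. So Lemma~\ref{box}, applied in all $2^r$ variables, removes these factors at the cost of raising the average to the power $2^{2^r}$. Now replace $x$ by $x+\sum_a(b_{r+1}(t_a^0)+b_{r+1}(t_a^1))$. Each remaining word $w$ and each $\omega\in\{0,1\}^{2^r}$ give a factor with argument
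\[
x+\sum_a\big(b_{w_a}(t_a^{\omega_a})+b_{r+1}(t_a^{1-\omega_a})\big).
\]
Its word is obtained from $w$ by replacing each letter $w_a$ with the pair $(w_a,r+1)$ or $(r+1,w_a)$, according to $\omega_a$. Since $w$ does not contain $r+1$, both $w$ and $\omega$ can be read off from the new word. So the new words are distinct, and they have the required letters. After $J$ steps the further letter can only be $0$, and the total exponent is $\prod_{r<J}2^{2^r}=2^{N-1}$.
\end{proof}

\begin{lemma}\label{concat}
For every $s\geq1$ there are integers $N,S,C$ with the following property. Let $(\mu_1,\dots,\mu_s)$ be a random tuple of difference measures, and let $(\mu_1^{(a)},\dots,\mu_s^{(a)})$, $a\in[N]$, be independent copies of it. Then, for all $1$-bounded $f$,
\[
\big(\E[f]_{\mu_1,\dots,\mu_s}\big)^C\leq\E[f]_{\nu_1,\dots,\nu_S},
\]
where each $\nu_l$ equals $\mu_i^{(a)}*\mu_{i'}^{(a')}$ for some $a\neq a'$ and some $i,i'$, all depending only on $s$ and $l$.
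\end{lemma}
\begin{proof}
Take $N$ and $\cW=\{w^0,\dots,w^S\}$ from Lemma~\ref{elim} with $J=2^s-1$, and identify the alphabet with $\{0,1\}^s$. A word is then an array $(w_{a,i})_{a\in[N],i\in[s]}$ of zeros and ones. By~(\ref{mono}) and Jensen's inequality,
\[
\big(\E[f]_{\mu_1,\dots,\mu_s}\big)^{S^s}\leq\E[f]_{\mu_1^{*S},\dots,\mu_s^{*S}}=\E\prod_{\omega\in\{0,1\}^s}\cC^{s-|\omega|}f\Big(x+\sum_{i=1}^s\omega_i\sum_{l=1}^Sh_{i,l}\Big),
\]
where, given the measures, the $h_{i,l}\sim\mu_i$ are independent. Apply Lemma~\ref{elim}, taking $t$ to consist of the measures together with all the $h_{i,l}$. A fixed power of the last average is then at most
\[
\E\prod_{w\in\cW}f_w\Big(x+\sum_{l=1}^S\sum_{a,i}w_{a,i}h_{i,l}^{(a)}\Big),\qquad f_w\in\{f,\overline f\}.
\]
Condition on all of the measures, and apply Lemma~\ref{linear} with $z_l:=(h_{i,l}^{(a)})_{a,i}$. This bounds the $2^S$-th power of the above by $\E[f]_{\nu_1',\dots,\nu_S'}$, where $\nu_l'$ is the convolution of the measures $\mu_i^{(a)}*\mu_i^{(a)}$ over all $(a,i)$ with $w^0_{a,i}\neq w^l_{a,i}$. The words $w^0$ and $w^l$ are distinct rearrangements of each other, so they differ in at least two positions $a$. By~(\ref{mono}), we may keep one measure from each of two such positions and discard the rest.
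\end{proof}

\begin{proof}[Proof of Proposition~\ref{control}]
Take $r$, $s$, and $c_1,\dots,c_s$ from Lemma~\ref{pet}, and let $(B,\pi)$ be the sampler. We first replace $y$ by a sum of independent variables. The function
\[
G(y):=\Big|\E_x\prod_{i=0}^nf_i(x+P_i(y))\Big|^2=\E_{z\in\F_q}\E_x\prod_{i=0}^n\Delta_zf_i(x+P_i(y))
\]
is nonnegative and satisfies $\E_yG(y)\geq\delta^2$. Let $B':=B-B-\dots-B$, with $r+s$ copies subtracted. The Pl\"unnecke--Ruzsa inequality (see~\cite[Chapter 6]{TV}) gives $|B'|\leq K^{r+s+1}|B|$. If $u_0\in B'$ and $u_1,\dots,u_{r+s}\in B$ are independent and uniform, then their sum takes each value in $B$ with probability exactly $1/|B'|$. Therefore
\[
\E\,G\big(\pi(u_0)+\dots+\pi(u_{r+s})\big)\geq K^{-r-s-1}\delta^2.
\]
Let $\mu_\pi$ be the difference measure of $\pi(u_1)$. Applying Lemma~\ref{pet} for each $\pi$ and $z$, and then Jensen's inequality, we obtain
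\begin{equation}\label{boxes}
\E[f_n]_{\mu_1,\dots,\mu_{s+1}}\geq\delta^C.
\end{equation}
Here $\mu_l:=c_l(h)\cdot\mu_\pi$ for $l\leq s$, the measure $\mu_{s+1}$ is uniform and accounts for $z$, and the expectation is over $\pi$ and $h_1,\dots,h_r\sim\mu_\pi$.

We claim that
\begin{equation}\label{spread}
\sum_\xi\big(\E\hat\mu_l(\xi)\big)^k\leq K\qquad\text{for }1\leq l\leq s+1.
\end{equation}
This is clear for $l=s+1$. For $l\leq s$, we have $\E\hat\mu_l(\xi)=\E\chi(\xi h_0c_l(h))$, where $h_0\sim\mu_\pi$ is one more variable. The polynomial $h_0c_l(h)$ is multiaffine of some degree $j\in\cD$. Now if a multiaffine polynomial is written as $h_iR_1+R_0$, with $R_0$ and $R_1$ not involving $h_i$, then for fixed $\pi$ we have
\[
|\E\chi(\xi(h_iR_1+R_0))|\leq\E\hat\mu_\pi(\xi R_1)=\E\chi(\xi h_iR_1),
\]
because $\hat\mu_\pi\geq0$. (This observation is familiar from the study of analytic rank; see~\cite{L}.) Choose a monomial of degree $j$ in $h_0c_l(h)$, with coefficient $\kappa\neq0$, and apply this inequality for each of its variables in turn. All other monomials are deleted, so $\E\hat\mu_l(\xi)\leq\beta_j(\kappa\xi)$. This proves~(\ref{spread}).

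Let $k'$ be the least power of $2$ with $k'\geq k$. Starting from~(\ref{boxes}), apply Lemma~\ref{concat} a total of $\log_2k'$ times. We get
\[
\epsilon:=\E[f_n]_{\nu_1,\dots,\nu_S}\geq\delta^C,
\]
where $S$ is bounded and each $\nu_l$ is a convolution of $k'$ independent random measures, each distributed like one of $\mu_1,\dots,\mu_{s+1}$. By independence, H\"older's inequality, and~(\ref{spread}), we have $\E\sum_\xi\hat\nu_l(\xi)\leq K$ for every $l$. By Markov's inequality, with probability at least $1-\epsilon/2$ all of these $S$ sums are at most $2SK/\epsilon$. We may thus fix an outcome for which this holds and $[f_n]_{\nu_1,\dots,\nu_S}\geq\epsilon/2$. By Fourier inversion, each $\nu_l$ is then at most $2SK/\epsilon$ times the uniform measure, so
\[
\frac\epsilon2\leq\Big(\frac{2SK}\epsilon\Big)^S\E_{h\in\F_q^S}|\E_x\Delta_hf_n(x)|\leq\Big(\frac{2SK}\epsilon\Big)^S\|f_n\|_{U^{S+1}}^{2^S}.
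\]
Hence $\|f_n\|_{U^{S+1}}\geq\delta^C$. Since $S$ is bounded in terms of $n$, $d$, and $k$, and the Gowers norms increase with their degree, the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} E. Ackelsberg and V. Bergelson, \emph{Polynomial patterns in subsets of large finite fields of low characteristic}, arXiv:2303.00925.

\bibitem{AIKPS} M. Ajtai, H. Iwaniec, J. Koml\'os, J. Pintz, and E. Szemer\'edi, \emph{Construction of a thin set with small Fourier coefficients}, Bull. London Math. Soc. \textbf{22} (1990), 583--590.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BM} A. Best and A. Ferr\'e Moragues, \emph{Polynomial ergodic averages for certain countable ring actions}, Discrete Contin. Dyn. Syst. \textbf{42} (2022).

\bibitem{BC} J. Bourgain and M.-C. Chang, \emph{Nonlinear Roth type theorems in finite fields}, Israel J. Math. \textbf{221} (2017), 853--867.

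\bibitem{C} D. Conlon, \emph{An extremal theorem in the hypercube}, Electron. J. Combin. \textbf{17} (2010), R111.

\bibitem{DLS} D. Dong, X. Li, and W. Sawin, \emph{Improved estimates for polynomial Roth type theorems in finite fields}, J. Anal. Math. \textbf{141} (2020), 689--705.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540; erratum, ibid. \textbf{179} (2014), 1175--1183.

\bibitem{HS} D. He and X. Shao, \emph{On the multidimensional polynomial Szemer\'edi theorem}, arXiv:2611.17136.

\bibitem{H} G.-D. Hong, \emph{On weighted multilinear polynomial averages in finite fields}, arXiv:2507.14414.

\bibitem{KKL} N. Kravitz, B. Kuca, and J. Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.

\bibitem{K} B. Kuca, \emph{Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control}, Adv. Math. \textbf{448} (2024).

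\bibitem{L} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019), Paper No. 7.

\bibitem{P18} S. Peluse, \emph{Three-term polynomial progressions in subsets of finite fields}, Israel J. Math. \textbf{228} (2018), 379--405.

\bibitem{P19} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{P20} S. Peluse, \emph{Bounds for sets with no polynomial progressions}, Forum Math. Pi \textbf{8} (2020), e16.

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024), 865--903.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper No. 13.

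\end{thebibliography}

\end{document}
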